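\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\vt}{{\mathbf t}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Minimum-length coordinated motions for two arbitrary convex robots in the plane and for two balls in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider collision-free translational motions of two robots, without obstacles, that minimize the sum of the two path lengths. Kirkpatrick and Liu described such motions for convex centrally-symmetric robots in the plane. They left open the cases of non-symmetric robots and of spheres in three dimensions. We settle both, with tight bounds. Any two convex robots in the plane have an optimal motion of at most three moves, one robot moving at a time, and at most nine pieces. Two balls in any dimension have an optimal motion of at most four moves and twelve pieces, each a segment or a circular arc. If the initial and goal centres of the balls are coplanar, then some optimal motion stays in their plane. The two extensions have no common generalization: for convex centrally-symmetric robots in three dimensions, every optimal motion may have to alternate between the robots infinitely often.
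\end{abstract}

\section{Introduction}

Suppose that two robots must be translated from an initial to a goal configuration without ever overlapping, and that the cost is the total distance that they travel. Even with no obstacles present it is not evident what a cheapest motion looks like, because each robot can make a detour to shorten the path of the other.

The oldest question of this kind is Ulam's problem~\cite{ulam} of moving a rod so as to minimize the total distance travelled by its ends. It was solved by Gurevich~\cite{gurevich} and, using a maximum principle, by Dubovitskii~\cite{dubovitskii}. Icking et al.~\cite{icking} gave a geometric solution in the plane, based on Cauchy's perimeter formula. Kirkpatrick and Liu~\cite{kl2016} adapted that approach to two discs, and Esteban et al.~\cite{esteban} adapted it to two squares. The most general result so far is due to Kirkpatrick and Liu~\cite{kl2025}. They show that two convex centrally-symmetric (CCS) robots in the plane have an optimal motion in three steps and with at most six pieces. Each piece is a segment or an arc of the boundary of the Minkowski sum of the robots. They pose two problems: to remove central symmetry, and to treat spheres in three dimensions. For spheres they leave open even whether an instance lying in a plane has an optimal motion in that plane.

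Related recent work concerns different constraints or costs. Grozev and Nikolov~\cite{grozev} study rod motions beyond the plane, and the preprint~\cite{segmentdim} proves that optimal rod motions between coplanar positions are planar. Its proof uses a doubling argument for rods, and as noted in~\cite{kl2025}, doubling relies on the length of the rod being fixed. Agarwal et al.~\cite{agarwal} approximate optimal motions of two squares among polygonal obstacles. Exact descriptions are also known when the cost is squared velocity~\cite{hu} or squared acceleration~\cite{kamm}. For such costs the barycentre and the relative position of the robots can be optimized separately, which is not true for total length.

\subsection{Our contributions}

A \emph{move} is a phase in which one robot travels and the other waits. Pieces are counted over both robots together; precise definitions are in Section~\ref{sec:background}. Our first result removes the symmetry hypothesis of~\cite{kl2025}.

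\begin{thm}\label{thm:plane}
Let $\bA$ and $\bB$ be arbitrary convex robots in the plane. Any two viable configurations are joined by a minimum-length collision-free coordinated motion with at most three moves and at most nine pieces. Each piece is a straight segment or an arc of a translate of the boundary of $\bB-\bA$ or of $\bA-\bB$. There are instances in which every minimum-length motion has nine pieces.
\end{thm}

So the three-step form of~\cite{kl2025} holds for all convex robots, and the path of each robot still has at most six pieces, but a total of six is no longer attainable. We also give an exact formula for the optimal length (Lemma~\ref{lem:dual}). The perimeter formula of~\cite{kl2025} fails without symmetry (Remark~\ref{rem:cauchy}).

\begin{thm}\label{thm:balls}
Let $\bA$ and $\bB$ be balls in $\R^d$, $d\ge3$, with radius sum $R$.
\begin{enumerate}
\item[(i)] Any two viable configurations are joined by a minimum-length collision-free coordinated motion with at most four moves and at most twelve pieces. Each piece is a straight segment or a circular arc of radius $R$.
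\item[(ii)] There are instances in which no minimum-length motion has fewer than four moves or fewer than twelve pieces.
\item[(iii)] If the four initial and goal centres lie in a plane, then in some minimum-length motion both centres stay in that plane.
\end{enumerate}
\end{thm}

By (iii), the optimal motions for discs in~\cite{kl2016,kl2025} remain optimal in every dimension. One would like a single theorem for all convex robots in all dimensions, but there is none of this form.

\begin{thm}\label{thm:infinite}
There is an instance with two identical CCS robots in $\R^3$ in which no minimum-length collision-free coordinated motion consists of finitely many moves.
\end{thm}

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:approach} develops the optimality conditions that we use in place of Cauchy's formula. Theorem~\ref{thm:plane} is proved in Section~\ref{sec:plane}, Theorem~\ref{thm:balls} in Sections~\ref{sec:balls} and~\ref{sec:coplanar}, and Theorem~\ref{thm:infinite} in Section~\ref{sec:infinite}.

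\section{Background}\label{sec:background}

Our terminology largely follows~\cite{kl2025}. A \emph{robot} is a non-empty bounded open convex subset of $\R^d$. A \emph{configuration} $(A,B)$ places the robots at $A+\bA$ and $B+\bB$. It is \emph{viable} if these sets are disjoint, that is, if
\[
A-B\notin K:=\bB-\bA=\{y-x : x\in\bA,\ y\in\bB\}.
\]
Every bounded open convex set $K$ arises in this way, from $\bB=K/2$ and $\bA=-K/2$.

\begin{defn}
A \emph{coordinated motion}, or \emph{co-motion}, from $(A_0,B_0)$ to $(A_1,B_1)$ is a pair $m=(\xi_\bA,\xi_\bB)$ of rectifiable curves on a common time interval, from $A_0$ to $A_1$ and from $B_0$ to $B_1$. Taken without their timing, these curves are its \emph{traces}. Its length is $\ell(m)=\ell(\xi_\bA)+\ell(\xi_\bB)$. It is \emph{collision-free} if all its configurations are viable, and \emph{optimal} if it is a shortest collision-free co-motion.
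\end{defn}

We parameterize co-motions so that the two speeds sum to $1$, unless stated otherwise. Optimal co-motions exist for $d\ge2$ by the Arzel\`a--Ascoli theorem. To treat the robots symmetrically, put
\[
a=\xi_\bA,\qquad b=-\xi_\bB,\qquad z=a+b,\qquad u=A_1-A_0,\qquad v=B_0-B_1 .
\]
The \emph{relative path} $z$ runs from $z_0=A_0-B_0$ to $z_1=z_0+u+v$ and must avoid $K$. From now on, directions and displacements of $\bB$ refer to $b$.

\begin{defn}
A co-motion \emph{has $k$ moves} if its time interval splits into $k$ intervals in which, alternately, only one of the robots travels. The values of $z$ between consecutive moves are the \emph{switch points}. In the plane, a \emph{piece} of a trace is a straight segment or an arc of a translate of $\pm\partial K$. For balls it is a straight segment or a circular arc whose radius is the radius sum. The number of pieces of a co-motion is the least total number of pieces into which its two traces can be cut.
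\end{defn}

\begin{obs}\label{obs:move}
During a move of an optimal co-motion, $z$ is a shortest path avoiding $K$. If $d=2$, it therefore consists of a segment, an arc of $\partial K$ and a segment, any of which may be degenerate. The same holds if $K$ is a ball. In that case the path is $C^1$ and lies in a plane through the centre. In both cases $k$ moves give at most $3k$ pieces.
\end{obs}

Call a co-motion \emph{straight} if its length is $|u|+|v|$. The next fact appears for CCS robots in~\cite{kl2025}.

\begin{lem}\label{lem:straight}
If there is a collision-free straight co-motion, then there is one with at most two moves.
\end{lem}

\begin{proof}
The set $\{(x,y)\in[0,1]^2: z_0+xu+yv\in K\}$ is convex. The given co-motion defines a curve in the square from $(0,0)$ to $(1,1)$ that avoids this set. If the set met both boundary paths from $(0,0)$ to $(1,1)$, then a segment within it would meet the curve. So one of the two boundary paths is collision-free.
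\end{proof}

\section{The general approach}\label{sec:approach}

A co-motion is a relative path together with a splitting $z'=a'+b'$ of its velocity, subject to $\int a'=u$. We attach a Lagrange multiplier $\lambda$ to this constraint. In the plane the relative path can be found in advance, and what remains is a convex problem. In space the path depends on $\lambda$, and we work with necessary conditions.

\subsection{Taut relative paths in the plane}

Let $d=2$. If the segment $z_0z_1$ avoids $K$, then moving both robots at constant velocity is a collision-free straight co-motion. Assume therefore that the segment meets $K$. Then $z_0$ and $z_1$ lie on the boundary of the convex hull of $K\cup\{z_0,z_1\}$. They cut it into a counter-clockwise arc $\gamma^+$ and a clockwise arc $\gamma^-$, both directed from $z_0$ to $z_1$. Neither arc is straight, so each turns through less than $2\pi$.

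The next lemma is in the spirit of the fact that a taut path is shortest in its homotopy class for all norms at once~\cite{hershberger}.

\begin{lem}\label{lem:taut}
Some optimal co-motion has relative path $\gamma^+$ or $\gamma^-$.
\end{lem}

\begin{proof}
By compactness, choose an optimal co-motion for which $\ell(z)$ is least. Suppose that the chord $z(t)z(t')$ avoids $K$. Moving both robots at constant velocity during $[t,t']$ is then collision-free and no longer than before. Hence $z$ already runs along that chord.

It follows that $z$ is simple apart from pauses, and straight away from $\partial K$. By convexity it cannot leave $\partial K$ and return. So it consists of a segment, a simple arc of $\partial K$, and a segment. Each non-degenerate segment lies on a support line and continues the arc in the same sense of rotation, since otherwise a chord would cut the corner. The only such paths are $\gamma^+$ and $\gamma^-$.
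\end{proof}

For $|\lambda|\le2$ define
\begin{equation}\label{eq:lens}
N_\lambda(x)=\inf_y\bigl(|y|+|x-y|-\lambda\cdot y\bigr)=\max\{p\cdot x:\ |p|\le1,\ |p+\lambda|\le1\}.
\end{equation}
This is the support function of a lens. For $|\lambda|>2$ the infimum is $-\infty$.

\begin{lem}\label{lem:dual}
The length of an optimal co-motion is
\[
\min_{\gamma\in\{\gamma^+,\gamma^-\}}\ \max_{|\lambda|\le2}\ \Bigl(\lambda\cdot u+\int N_\lambda(\gamma'(t))\,dt\Bigr).
\]
For each optimal co-motion there is a $\lambda$ such that, at almost every time, there are vectors $p_a,p_b$ with
\begin{equation}\label{eq:kkt}
|p_a|\le1,\quad |p_b|\le1,\quad p_a-p_b=\lambda,\quad a'=|a'|p_a,\quad b'=|b'|p_b .
\end{equation}
\end{lem}

\begin{proof}
Fix a relative path $z$. Let $\Psi(w)$ be the infimum of $\int(|y|+|z'-y|)$ over integrable functions $y$ with $\int y=w$. Then $\Psi(u)$ is the infimum of the lengths of co-motions with relative path $z$. The function $\Psi$ is finite and convex, and $\inf_w(\Psi(w)-\lambda\cdot w)=\int N_\lambda(z')$. Hence $\Psi(u)\ge\lambda\cdot u+\int N_\lambda(z')$ for all $\lambda$, with equality when $\lambda$ is a subgradient of $\Psi$ at $u$. With Lemma~\ref{lem:taut}, this gives the formula.

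For an optimal co-motion and such a $\lambda$, the vector $y=a'$ attains the infimum defining $N_\lambda(z')$ almost everywhere. The condition for this is~\eqref{eq:kkt}.
\end{proof}

\subsection{A maximum principle for balls}

For balls we scale so that $K$ is the open unit ball. The following is a form of the maximum principle with a state constraint, and it has a short direct proof.

\begin{lem}\label{lem:pmp}
Let $m$ be an optimal co-motion of two balls, defined on $[0,L]$. There are a vector $\lambda$, a finite measure $\mu\ge0$ supported on $\{t:|z(t)|=1\}$, and continuous functions $p_a,p_b$, such that~\eqref{eq:kkt} holds almost everywhere and
\[
dp_a=dp_b=-z\,d\mu .
\]
\end{lem}

\begin{proof}
Consider absolutely continuous curves $\tilde a,\tilde b$ on $[0,L]$ with free endpoints. Let $F(\tilde a,\tilde b)$ be their total length plus the four distances from their endpoints to the corresponding endpoints of $a$ and $b$. Impose the constraint $(\tilde a+\tilde b)\cdot z\ge|z|$ on $[0,L]$. At each time this confines $\tilde a+\tilde b$ to a half-space that contains $z$ and avoids $K$. Adding a constant-velocity phase at each end therefore gives a collision-free co-motion of length $F$.

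So $(a,b)$ minimizes the convex function $F$ under an affine constraint with values in $C[0,L]$. The pair $(2a,2b)$ satisfies the constraint strictly. Under this condition, the multiplier theorem for convex programs~\cite[Section~8.3]{luenberger} gives a measure $\mu\ge0$, supported where the constraint is tight, such that $(a,b)$ minimizes $F-\int(\tilde a+\tilde b)\cdot z\,d\mu$ without constraint.

Put $P(t)=\int_{[0,t]}z\,d\mu$ and integrate by parts. We find that $a'$ minimizes $\int(|y|+P\cdot y)$ subject to $\int y=u$. As in Lemma~\ref{lem:dual}, there is a constant vector $c_a$ such that $a'(t)$ minimizes $|y|-(c_a-P(t))\cdot y$ for almost every $t$. Set $p_a=c_a-P$, and define $p_b$ likewise. This gives~\eqref{eq:kkt}.

Atoms of $\mu$ at $0$ and $L$ can be discarded. Suppose that $\mu$ has an atom of mass $\delta>0$ at an interior time $t$. If a robot travels at times arbitrarily soon after $t$, then its vector $p$ satisfies $|p(t+)|=1$ and $|p(t+)+\delta z(t)|=|p(t-)|\le1$. Hence $p(t+)\cdot z(t)\le-\delta/2$. So $z$ enters $K$ just after $t$, which is impossible. Thus $p_a$ and $p_b$ are continuous.
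\end{proof}

\section{Optimal co-motions for two convex robots in the plane}\label{sec:plane}

\subsection{Three moves suffice}\label{sec:three}

By Observation~\ref{obs:move}, the upper bounds in Theorem~\ref{thm:plane} follow once we find an optimal co-motion with at most three moves. By Lemma~\ref{lem:straight} we may assume that the segment $z_0z_1$ meets $K$. After a reflection if necessary, some optimal co-motion has relative path $\gamma=\gamma^+$. Take $\lambda$ from Lemma~\ref{lem:dual}. If $|\lambda|=2$, then $p_a=-p_b=\lambda/2$, and $\gamma$ would be straight. So $|\lambda|<2$, and by~\eqref{eq:kkt} neither robot travels while $z$ rests. We parameterize by arc length along $\gamma$, over $[0,L]$.

\subsubsection{The case $\lambda=0$}

Here $a'=\theta\gamma'$ for a function $\theta$ with values in $[0,1]$, and the optimal length is $L$. Regard $[0,L)$ as a circle, around which the direction of $\gamma'$ winds once, monotonically. It suffices to find an interval $I$ of this circle with $\int_I\gamma'=u$. Letting $\bA$ travel on $I$ and $\bB$ elsewhere then gives length $L$ with at most three moves. We may assume $u\ne0$.

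The set $\{\int\theta\gamma':0\le\theta\le1\}$ is compact and convex, and contains $0$ and $u$. Let $u^*$ be its last point on the ray from $0$ through $u$, and let $n$ be an outer normal at $u^*$. A function $\theta$ representing $u^*$ equals $1$ where $n\cdot\gamma'>0$ and $0$ where $n\cdot\gamma'<0$. The first of these sets is an interval of the circle. The set where $n\cdot\gamma'=0$ consists of at most two straight segments, one adjoining each end of that interval. Taking suitable parts of these segments, we get $u^*=\int_{I^*}\gamma'$ for an interval $I^*$ on which the direction turns through at most $\pi$.

Integrating $\gamma'$ along $I^*$ produces a convex arc with chord $u^*$. Slide the chord parallel to itself across the arc, and finally shrink it along the last support line. The chord shrinks continuously to $0$, so at some stage it equals $u$. The corresponding subinterval of $I^*$ is the required $I$.

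\subsubsection{The case $0<|\lambda|<2$}

Choose coordinates with $\lambda=(2\cos\alpha,0)$, where $0<\alpha<\pi/2$. By~\eqref{eq:kkt}, $\bA$ can travel only in the directions $[-\alpha,\alpha]$, and $\bB$ only in the directions $[\pi-\alpha,\pi+\alpha]$. If both travel, then $p_a$ and $p_b$ are unit vectors with difference $\lambda$, and there are just two such pairs. So the direction of $\gamma'$ determines the splitting:
\begin{center}
\begin{tabular}{lll}
sector & directions of $\gamma'$ & splitting\\ \hline
$S_A$ & $[-\alpha,\alpha]$ & only $\bA$ travels\\
$S_{AB}$ & $(\alpha,\pi-\alpha)$ & $\bA$ in direction $\alpha$, $\bB$ in direction $\pi-\alpha$\\
$S_B$ & $[\pi-\alpha,\pi+\alpha]$ & only $\bB$ travels\\
$S_{BA}$ & $(\pi+\alpha,2\pi-\alpha)$ & $\bB$ in direction $\pi+\alpha$, $\bA$ in direction $-\alpha$
\end{tabular}
\end{center}

\begin{clm}\label{clm:corner}
Consider a subarc of $\gamma$ whose initial and final tangent directions both lie in $[\alpha,\pi-\alpha]$. The co-motion along it can be replaced by a straight move of $\bA$ followed by a straight move of $\bB$, without collision and without increasing the length.
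\end{clm}

\begin{proof}
Let the subarc run from $x$ to $y$, and let $\tilde u,\tilde v$ be the displacements of the robots along it. Both $\tilde u$ and $-\tilde v$ lie in the convex cone of directions $[-\alpha,\alpha]$. So both point weakly to the right of every direction in $[\alpha,\pi-\alpha]$. But $K$ lies strictly to the left of the tangent lines at $x$ and $y$. Hence the segments from $x$ and from $y$ to the point $x+\tilde u=y-\tilde v$ avoid $K$.
\end{proof}

The symmetric statement, with $\bB$ first, holds for the closure of $S_{BA}$. Since $\gamma$ turns through less than $2\pi$, it visits in order some of five consecutive terms of the cyclic sequence $S_A,S_{AB},S_B,S_{BA}$. If it visits $S_{AB}$ twice or $S_{BA}$ twice, then it begins and ends in that sector. Claim~\ref{clm:corner} then applies to all of $\gamma$ and gives two moves.

Otherwise, up to exchanging the robots, the visited sectors form a subsequence of $S_A$, $S_{AB}$, $S_B$, $S_{BA}$, $S_A$. Apply the claim to the subarcs in $S_{AB}$ and $S_{BA}$. The robots now travel in the order $\bA,(\bA,\bB),\bB,(\bB,\bA),\bA$, which makes at most three moves.

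\subsection{An example that needs nine pieces}

Let $\varepsilon=10^{-3}$, $\alpha=\pi/2-\varepsilon$, $\theta_0=\pi/2-2\varepsilon$ and $n(\theta)=(\sin\theta,-\cos\theta)$. The arc $n(\theta)$, $\theta_0\le\theta\le2\pi-\theta_0$, is slightly more than the upper half of the unit circle, and has direction $\theta$ at $n(\theta)$. Extend it at each end by a tangent segment of length $1$. Call the result $\gamma$ and its endpoints $z_0,z_1$.

The two tangent lines meet below $(0,-400)$. So the arc is part of the boundary of a strictly convex set $K$ that lies between these lines and contains $(0,-100)$. Split $\gamma'$ according to the table above, with $\lambda=(2\cos\alpha,0)$. This defines a collision-free co-motion $m^*$ of length less than $10$, and with it the displacements $u$ and $v$.

The trace of $\bA$ under $m^*$ consists of a segment, an arc, segments in the directions $\alpha$ and $-\alpha$, an arc, and a segment. The trace of $\bB$ consists of a segment, an arc and a segment. Since $\partial K$ contains no segment, $m^*$ has nine pieces. The following claim therefore completes the proof of Theorem~\ref{thm:plane}.

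\begin{clm}
The co-motion $m^*$ is optimal, and every optimal co-motion has the same traces.
\end{clm}

\begin{proof}
Define $p_a(\theta)=(\cos\theta,\sin\theta)$ on $S_A$ and $p_a(\theta)=\lambda+(\cos\theta,\sin\theta)$ on $S_B$. Extend $p_a$ continuously by constants on the other two sectors, and put $p_b=p_a-\lambda$. Both vectors have norm at most $1$. Their derivative is $-n(\theta)$ on $S_A\cup S_B$ and $0$ elsewhere.

Let $m$ be a collision-free co-motion of length less than $10$. Its relative path cannot cross the negative vertical axis, so it has a continuous polar angle in $(-\pi/2,3\pi/2)$. Let $\theta(t)$ be $\pi/2$ plus the largest polar angle reached up to time $t$, truncated to $[\theta_0,2\pi-\theta_0]$. It increases continuously from $\theta_0$ to $2\pi-\theta_0$. On the support of $d\theta$ we have $z=|z|\,n(\theta)$ with $|z|\ge1$. Evaluate $p_a,p_b$ at $\theta(t)$ and integrate by parts:
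\[
\ell(m)\ \ge\ \int(p_a\cdot da+p_b\cdot db)\ =\ E+\int_{\theta\in S_A\cup S_B}|z|\,d\theta\ \ge\ E+\int_{\theta\in S_A\cup S_B}d\theta .
\]
The boundary term $E$, and so the whole right-hand side, depends only on the instance. For $m^*$ both inequalities are equalities.

In any case of equality, each robot travels only in the direction of its vector $p$, and only when that vector has norm $1$. Moreover $z=n(\theta)$ while $\theta$ passes through $S_A$ or $S_B$. Hence the three arcs and the two end segments are traversed as in $m^*$. In $S_{AB}$ and $S_{BA}$ the robots travel in two fixed independent directions, and the displacement of $z$ determines the two distances.
\end{proof}

\begin{rem}\label{rem:cauchy}
The trace of $\bA$ turns left along its arcs and right between them, so it is not convex. The lower bound that~\cite{kl2025} derives from Cauchy's formula is tight only for convex traces. In this example it is therefore strictly smaller than the optimum.
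\end{rem}

\section{Optimal co-motions for two balls}\label{sec:balls}

Let $K$ be the open unit ball in $\R^d$. Call a co-motion \emph{spatial} if no plane contains both its traces. An optimal co-motion that is not spatial can be replaced by one with three moves, by Theorem~\ref{thm:plane}. A straight one can be replaced by one with two moves. We now determine the form of all the others.

\subsection{Zigzags}

Let $m$ be optimal, spatial and not straight, and apply Lemma~\ref{lem:pmp}. Then $\mu\neq0$. Let $V$ be the span of $z_0$, $p_a(0)$ and $p_b(0)$. For $n\perp V$, the functions $y=z\cdot n$ and $w=p_a\cdot n=p_b\cdot n$ vanish initially and satisfy $dy=w\,dt$, $dw=-y\,d\mu$. By Gronwall's inequality they vanish identically. So both traces lie in $B_0+V$. Hence $\dim V=3$, and we identify $V$ with $\R^3$.

Write $\lambda=2ce$, where $e$ is a unit vector that we regard as vertical. As $p_a(0)$ and $p_b(0)$ are independent, $0<c<1$. Put
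\[
s=\sqrt{1-c^2},\qquad q=\tfrac12(p_a+p_b),\qquad h=z\cdot e,\qquad \eta=q\cdot e .
\]
We have $\max(|p_a|,|p_b|)=1$ and $|p_a|^2-|p_b|^2=4c\eta$. So only $\bA$ travels when $\eta>0$, and only $\bB$ when $\eta<0$. A single move is not spatial, so $\eta$ vanishes somewhere.

Since $z'\in q+\R e$ and $dq$ is parallel to $z$, the determinant $\det(z,q,e)$ is a non-zero constant. Orient $V$ so that it is positive, and write it as $s\rho$. At any time with $\eta=0$ there is a positive orthonormal frame $(\rr,\vt,e)$ with
\begin{equation}\label{eq:frame}
q=s\vt,\qquad p_a=s\vt+ce,\qquad p_b=s\vt-ce,\qquad z\cdot\rr=\rho .
\end{equation}
We shall see that $\rho<1$. Define $\sigma$, $T$ and angles $\phi,\psi\in(0,\pi/2)$ by
\[
\sigma=\sqrt{1-\rho^2},\qquad T=\frac{\sigma c}{s},\qquad \tan\phi=\frac{\sigma s}{c},\qquad \tan\psi=\frac{\sigma}{c\rho}.
\]
For a frame as in~\eqref{eq:frame}, put
\begin{equation}\label{eq:apex}
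n^\pm=\rho\rr+\sigma(se\pm c\vt),\qquad Z=\rho\rr+\frac{\sigma}{s}e=n^-+Tp_a=n^+-Tp_b .
\end{equation}

An \emph{arc} of $m$ is a maximal phase in which one robot rests while $z$ follows a great circle of the unit sphere. An arc is \emph{full} if it has length $2\phi$. A \emph{straight phase} is one in which each robot keeps a fixed direction.

\begin{lem}\label{lem:zigzag}
We have $\rho<1$. The co-motion $m$ consists of finitely many arcs and straight phases. Consecutive arcs belong to different robots and are separated by a straight phase of positive duration. Retiming the straight phases gives an optimal co-motion with the same traces and finitely many moves, called a \emph{zigzag}, with the following properties.
\begin{enumerate}
\item[(Z1)] From an arc of $\bA$ to the next arc of $\bB$, the path $z$ follows the segments $n^-Z$ and $Zn^+$, for some frame. The switch point $Z$ is called an \emph{apex}. From $\bB$ to $\bA$ the picture is reflected in the equator $h=0$.
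\item[(Z2)] Every move except the first and last consists of a full arc between two segments of positive length. The first and last moves are straight or contain an arc of length at most $2\phi$.
\item[(Z3)] At every switch point, the direction of $\bA$ minus the direction of $\bB$ equals $\lambda$.
\item[(Z4)] Suppose that the last move is straight, of length $f$, and that the previous move ends with a segment of length $T'$. If $T'<T$, then $f\le T'$. If the last move touches the sphere tangentially, then $T'=T$. The same holds for the first move, with time reversed.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Intervals with $\eta\ne0$.} On a maximal interval with $\eta>0$, the path $z$ is a shortest path, $z'=p_a$ and $\eta=h'-c$. Thus $\eta$ is constant along segments. So an end of the interval at which $\eta=0$ is the end of a great-circle arc of positive length. At that end $|z|=1$ and $z\perp p_a$, and~\eqref{eq:frame} gives
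\[
z=\rho\rr\pm\sigma(se-c\vt).
\]
Along the arc $h''=-h$ and $h'>c$, while $h'=c$ at the end in question. Hence $h>0$ if it is the final end, and $h<0$ if it is the initial end. In particular $\rho<1$.

In a suitable arc-length parameter $\vartheta$, the height $h$ is proportional to $\sin\vartheta$. At the end we have $|h|/h'=\tan\phi$, so the condition $h'>c$ reads $|\vartheta|<\phi$. Hence the arc has length at most $2\phi$. If $\eta$ vanishes at both ends, then the whole interval is a full arc. The case $\eta<0$ is symmetric. It follows that there are finitely many such intervals.

\emph{Intervals with $\eta=0$.} Here $q\cdot e$ and $|q|$ are constant, so $h\,d\mu=0$ and $(z\cdot q)\,d\mu=0$. Thus $\mu$ is carried by times at which $z=\rho\rr$ and $|z|=1$. If $\rho\ne1$, then $\mu$ vanishes on the interval, which is a straight phase with a fixed frame. If $\rho>1$, then $\eta\equiv0$ and we would have $\mu=0$.

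\emph{The case $\rho=1$.} Again $\eta\equiv0$. By~\eqref{eq:frame}, $z$ avoids the open vertical cylinder of radius $1$, and its horizontal velocity is $q$. A gap in the support of $\mu$ would project to a chord of the equator, which is impossible. As $\mu$ has no atoms, its support is an interval $I$ of positive length. On $I$ the path $z$ follows the equator, and both robots have speed $1/2$.

Change the speeds on $I$ to $1/2\pm g$, keeping the directions. Here $g\not\equiv0$ is small and continuous, with $\int_Ig=0$ and $\int_Igq=0$. This preserves the endpoints, the length, and the horizontal part of $z$. The new co-motion is therefore optimal. But now $h'=2cg$ on $I$, so on some subinterval the robots are out of contact while their traces are curved. It can be shortened there, a contradiction. Hence $\rho<1$.

\emph{Straight phases.} An arc of $\bA$ that ends with $\eta=0$ ends at $n^-$. While $\eta$ remains $0$, the point $z$ stays in the plane $z\cdot\rr=\rho$, and $z\cdot\vt$ increases. That plane meets $K$ in the disc with centre $\rho\rr$ and radius $\sigma$. The next arc, if any, starts at $n^+$ if it belongs to $\bB$, and at $\rho\rr+\sigma(c\vt-se)$ if it belongs to $\bA$. The latter point is on the lower half of the circle. It cannot be reached, since $z$ stays above the disc while $z\cdot\vt$ increases from $-\sigma c$ to $\sigma c$. So the arcs alternate. By~\eqref{eq:apex} each robot travels a distance $T$ in between. Letting $\bA$ go first makes $z$ follow two tangents, and gives (Z1).

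If the straight phase starting at $n^-$ is the last phase, retime it by Lemma~\ref{lem:straight}. Since $p_b\cdot n^-=-2sc\sigma<0$, robot $\bB$ cannot go first. The initial phase is symmetric. This proves (Z2), and (Z3) follows from~\eqref{eq:frame}.

For (Z4), the last move starts at $Y=n^-+T'p_a$ and has direction $p_b$. Its line passes the centre of the disc at signed distance $\sigma(s^2-c^2)+2scT'$. This exceeds $-\sigma$, and equals $\sigma$ exactly when $T'=T$. If $T'<T$, the line meets the open disc, and does so ahead of $Y$ because $Y\cdot p_b<0$. The first intersection is nearer to $Y$ than the tangent length $T'$. Hence $f\le T'$.
\end{proof}

\begin{obs}\label{obs:halfturn}
The midpoint of a full arc starting at $n^+$ is a positive multiple of $c\,n^++\sigma s\,p_b=c\rho\rr+\sigma\vt$. It lies on the equator, at longitude $\psi$ ahead of $\rr$. The half-turn about the line through the origin and this midpoint reverses both the arc and $e$. By (Z1) and (Z3), if there are arcs on both sides, it exchanges the adjacent apexes, their segments, and the great circles of those arcs.
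\end{obs}

\subsection{Certifying non-optimality of long zigzags}

We use a standard device from the study of geodesics. A symmetry replaces part of an optimal co-motion by another of equal length, and the result violates a necessary condition. Two symmetries together cover all values of the parameters.

\begin{lem}\label{lem:four}
A zigzag has at most four moves.
\end{lem}

\begin{proof}
Suppose that it has five or more. Moves $2$, $3$ and $4$ contain full arcs, and we may assume that they belong to $\bA$, $\bB$, $\bA$. Choose coordinates $(x,y,h)$ and the origin of time so that $z(0)=(1,0,0)$ is the midpoint of the middle arc. Let $t_0$ be the time of the next apex, and $t_1$ the time at which the third of these arcs ends. By Observation~\ref{obs:halfturn}, for $0\le t\le t_1$ the half-turn about the $x$-axis exchanges $z(t)$ and $z(-t)$. The frames at times $t_0$ and $t_1$ have longitudes $\psi$ and $3\psi$.

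Put $C=\cos\psi$, $S=\sin\psi$ and $g=4C^2-3$. Then $\cos3\psi=Cg$, $\sin3\psi=S(g+2)$ and $\sigma=c\rho S/C$. By~\eqref{eq:apex},
\[
z(t_0)=\Bigl(\rho C,\ \rho S,\ -\frac{\sigma}{s}\Bigr),\qquad
z(t_1)=\Bigl(\rho C\Bigl[g+\frac{c^2(g+2)S^2}{C^2}\Bigr],\ \rho S(2+s^2g),\ \sigma s\Bigr).
\]
Let $\Pi$ be the orthogonal projection onto the plane $x=0$. For $t_0\le t\le t_1$, the displacements of $\bA$ and $\bB$ during $[-t,t]$ are
\[
u_t=2\Pi\bigl(z(t)-z(t_0)\bigr),\qquad v_t=2\Pi z(t_0).
\]

\emph{Case 1: $x(t_1)\le0$.} Then $x(t)=0$ for some $t\in(t_0,t_1]$. Reflection in the plane $x=0$ fixes $z(\pm t)$, $u_t$ and $v_t$. Reflecting both velocities during $[-t,t]$ therefore gives another optimal co-motion. The vectors $z(t)$ and $z'(t)$ span the plane of move $4$, which contains $z(t_0)$. So $x'(t)\ne0$, and the new relative path has a corner at time $t$. By (Z2) this time is interior to move $4$, contrary to Observation~\ref{obs:move}.

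\emph{Case 2: $x(t_1)>0$.} Since $(g+2)S^2=(3-4S^2)S^2<1$, we have $g>-c^2/C^2$. Hence
\[
|u_{t_1}|^2-|v_{t_1}|^2=4\rho^2S^2\Bigl(2s^2g+s^4g^2+\frac{c^2(2+s^2)}{C^2}\Bigr)>0 .
\]
As $u_{t_0}=0$, there is a $t\in(t_0,t_1)$ with $|u_t|=|v_t|$. Some reflection $M$ in a plane through the $x$-axis exchanges $u_t$ and $v_t$. It fixes $u_t+v_t=2\Pi z(t)$, and so it fixes $z(\pm t)$. Replace $(a',b')$ by $(Mb',Ma')$ during $[-t,t]$. This gives another optimal co-motion, which is spatial and not straight because it contains a congruent copy of the middle arc and of a neighbourhood of an apex.

If $t$ is interior to the third arc, then in the new co-motion an arc of $\bB$ is followed immediately by an arc of $\bA$. Otherwise two consecutive arcs belong to $\bA$. Both outcomes contradict Lemma~\ref{lem:zigzag}.
\end{proof}

Together with Observation~\ref{obs:move}, this proves Theorem~\ref{thm:balls}(i).

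\subsection{An example that needs four moves and twelve pieces}

Let $\Gamma$ be the arc of the unit circle, in the plane of the first two coordinates, from polar angle $-80^\circ$ to $80^\circ$. Let $z_0,z_1$ be its endpoints. Define $\delta$ by $\sin\delta=\sin80^\circ/\sqrt3$, so that $34^\circ<\delta<35^\circ$. Let $u$ and $v$ be the chords of the subarcs of length $2\delta$ centred at $30^\circ$ and $-30^\circ$:
\[
u=(-\sin\delta,\ \sin80^\circ),\qquad v=(\sin\delta,\ \sin80^\circ).
\]
Then $u+v=z_1-z_0$. Letting $\bA$ traverse the subarc with chord $u$, and $\bB$ the rest, shows that the optimal length is $\ell(\Gamma)$.

With $e_3$ the third coordinate vector, consider the instance with initial point $(1+\varepsilon)z_0$ and displacements $(1+\varepsilon)u+\varepsilon e_3$ and $(1+\varepsilon)v-\varepsilon e_3$. Nearby viable configurations are joined by short co-motions, so its optimal length tends to $\ell(\Gamma)>|u|+|v|$ as $\varepsilon\to0$. For small $\varepsilon>0$ every optimal co-motion is thus spatial and not straight, and can be retimed to a zigzag.

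Take any sequence of these zigzags with $\varepsilon\to0$. Pass to a subsequence with a fixed pattern of moves and convergent switch points. The relative paths converge to $\Gamma$, the unique shortest path from $z_0$ to $z_1$. So the moves converge to subarcs of $\Gamma$, and the lengths of their segments tend to $0$.

If there are at most three moves, then one robot moves only once. That move converges to the unique subarc with chord $u$ or $v$. It is therefore a middle move, and its full arc has limiting length $2\delta$. One of the other arcs has limiting length $110^\circ-\delta>2\delta$, contrary to (Z2).

So there are four moves. The two middle arcs are full, so the limiting switch points $Y_1,Y_2,Y_3$ have polar angles $\beta-\Phi$, $\beta$, $\beta+\Phi$. The point $Y_1-Y_2+Y_3$ equals $z_0+u$ or $z_0+v$, that is,
\[
(2\cos\Phi-1)(\cos\beta,\sin\beta)=(\cos80^\circ\mp\sin\delta,\ 0).
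\]
Hence $\beta=0$ and $0.29<\cos\Phi<0.88$, so $0<\Phi<80^\circ$. All four moves therefore contain arcs of positive length. As the sequence was arbitrary, this holds for every optimal co-motion once $\varepsilon$ is small.

The relative path starts and ends off the sphere, so each move has two non-degenerate segments. The two middle segments in the trace of a robot have different directions, since their frames differ in longitude by $2\psi$. So each trace has six pieces, and the four arcs alternate between the robots. This proves Theorem~\ref{thm:balls}(ii).

\section{Balls with coplanar initial and goal centres}\label{sec:coplanar}

Suppose that $A_0,B_0,A_1,B_1$ lie in a given plane, and let $m$ be optimal. If $m$ is straight, it lies in that plane. If $m$ lies in another plane, then the four centres are collinear, and we rotate $m$ about their line. If $m$ is a zigzag with two moves, its switch point is $z_0+u$ or $z_0+v$, and each move can be replaced by a shortest path in the given plane. Theorem~\ref{thm:balls}(iii) thus reduces to the following lemma.

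\begin{lem}\label{lem:noncoplanar}
In a zigzag with three or four moves, the vectors $z_0$, $u$ and $v$ are linearly independent.
\end{lem}

We show that otherwise a perturbation of the switch points lowers the length to second order. Fix a zigzag with three or four moves.

\subsection{The second variation of a move}

Call a move \emph{curved} if it touches the sphere tangentially, even at a single point. Every curved move subtends an angle less than $\pi$ at the origin. Otherwise we could rotate it slightly about the line through its endpoints and remain optimal. This would change its two end directions by distinct non-zero vectors. The difference in (Z3) would then not be the same at all switch points, contrary to Lemma~\ref{lem:pmp}.

The length of a curved move from $x$ to $y$ is
\[
D(x,y)=F(|x|)+F(|y|)+\angle(x,y),\qquad F(r)=\sqrt{r^2-1}-\arccos(1/r).
\]
For any other move put $D(x,y)=|x-y|$. We vary only switch points, which lie strictly outside the sphere, so $D$ is smooth in the variables concerned. In both cases $D$ is a function of $|x|^2$, $x\cdot y$ and $|y|^2$. The chain rule therefore gives a symmetric matrix $Q$ with
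\begin{equation}\label{eq:gradient}
\nabla_xD=Q_{11}x+Q_{12}y,\qquad \nabla_yD=Q_{12}x+Q_{22}y .
\end{equation}
It also shows that the quadratic form $Q(\cdot,\cdot)$ is the second derivative of $D$ under displacements of $x$ and $y$ along the unit normal $\nu$ of their span. Terms that concern only a fixed endpoint are omitted throughout.

Let a curved move have segments of lengths $T_x,T_y$, touching the sphere at $n_x,n_y$. Within the plane of the move, $D$ is locally a function of $x$ plus a function of $y$. Each has unit gradient, and its level curves are involutes of the circle, with radii of curvature $T_x$ and $T_y$. By reflection symmetry there are no mixed terms between this plane and $\nu$. So the second derivative of $D(x+\varepsilon\zeta_x,y+\varepsilon\zeta_y)$ at $\varepsilon=0$ is
\begin{equation}\label{eq:curved}
\frac{(\zeta_x\cdot n_x)^2}{T_x}+\frac{(\zeta_y\cdot n_y)^2}{T_y}+Q(\zeta_x\cdot\nu,\ \zeta_y\cdot\nu).
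\end{equation}
A move that is not curved is first or last. If it has length $f$ and direction $p$, then $Q_{11}=Q_{22}=1/f$, and displacing its free endpoint by $\varepsilon\zeta$ gives the second derivative
\begin{equation}\label{eq:flat}
\bigl(|\zeta|^2-(\zeta\cdot p)^2\bigr)/f .
\end{equation}
A curved move with a degenerate arc may be of either kind after perturbation. The two expressions for $D$ then agree to first order, and~\eqref{eq:curved} is at least~\eqref{eq:flat} because $f\ge T$. So~\eqref{eq:curved} remains valid as an upper bound, which is all we need.

\begin{lem}\label{lem:G}
For a move that is neither first nor last, $Q_{11}+Q_{12}<0$ and $Q_{12}+Q_{22}<0$. If $T_x,T_y\ge T$, then
\[
G:=-Q(1,1)\ \ge\ \frac{2\sin\phi}{\cos\phi-T\sin\phi}\ >\ 0 .
\]
\end{lem}

\begin{proof}
Let $p,p'$ be the initial and final directions of the move, so that $\nabla_xD=-p$ and $\nabla_yD=p'$. Let $\chi$ be the linear function on its plane with $\chi(x)=\chi(y)=1$. The move passes on the far side of its chord from the origin, so $\chi(p)>0>\chi(p')$. Applying $\chi$ to~\eqref{eq:gradient} gives the first two inequalities. It also gives $G=\chi(p-p')=2\chi(o)\sin\phi$, where $o$ is the midpoint of the arc. The chord crosses the ray through $o$ at distance $1/\chi(o)>0$ from the origin. This distance is a convex combination of $x\cdot o=\cos\phi-T_x\sin\phi$ and $y\cdot o=\cos\phi-T_y\sin\phi$.
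\end{proof}

\subsection{Displacing a waiting robot}

Consider three consecutive moves, say by $\bA$, $\bB$, $\bA$. Displacing the position at which $\bA$ waits by $\varepsilon\zeta$ translates both endpoints of the middle move by $\varepsilon\zeta$. It preserves $u$ and $v$. Let $H(\zeta)$ be the second derivative of the total length. Let $\kappa_1,\kappa_3$ be the diagonal entries of the matrices $Q$ of the two outer moves at their displaced endpoints. With $G$ taken from the middle move, put
\[
\kappa=\kappa_1+\kappa_3-G .
\]
If the first of the three moves is curved, then by (Z1) and (Z4) the first switch point is an apex as in~\eqref{eq:apex}. The planes of the moves before and after it have the unit normals $\nu^-$ and $\nu^+$, where
\[
\nu^\pm=\rho(se\pm c\vt)-\sigma\rr .
\]

\begin{lem}\label{lem:key}
If the first of the three moves is curved, there is a vector $\zeta$ with
\[
\zeta\cdot n^-=0,\qquad \zeta\cdot\nu^+\ \ge\ \zeta\cdot\nu^-=1,\qquad H(\zeta)<\kappa .
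\]
\end{lem}

\begin{proof}
Let $T'$ be the length of the final segment of the middle move. Put $\omega=\phi$ if $T'\ge T$, and $\omega=0$ otherwise. With $p_a,p_b$ taken at the apex, set
\[
\zeta=w\,\nu^-+k\,p_a,\qquad k=\cos\omega+\frac{\sin\omega}{T},\qquad 2\rho sc\,w=2s^2k-\frac{\sin\omega}{T}.
\]
Clearly $\zeta\cdot n^-=0$ and $\zeta\cdot\nu^-=w$. We have $w>0$, since the last expression equals $2s^2$ for $\omega=0$ and $(s/c)^2\cos\phi$ for $\omega=\phi$. From
\[
\nu^-\cdot n^+=-2\rho\sigma c^2,\quad p_a\cdot n^+=2\sigma sc,\quad \nu^-\cdot p_b=-2\rho sc,\quad p_a\cdot p_b=s^2-c^2
\]
we get $\zeta\cdot n^+=\sin\omega$ and $\zeta\cdot p_b=-\cos\omega$. Thus the projection of $-\zeta$ onto the plane of the middle move is the unit tangent to its arc at angle $\omega$ from the start. In particular $(\zeta\cdot\nu^+)^2=w^2+k^2-1$. Since $\nu^+-\nu^-=(\rho/\sigma)(n^+-n^-)$, we also have $\zeta\cdot\nu^+\ge w$. It remains to show that $H(\zeta)<\kappa w^2$, and then to divide $\zeta$ by $w$.

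By~\eqref{eq:curved}, the first move contributes $\kappa_1w^2$ to $H(\zeta)$, and the second contributes
\[
\frac{\sin^2\omega}{T}+\frac{\sin^2(2\phi-\omega)}{T'}-G(w^2+k^2-1).
\]
By (Z3), the component of $\zeta$ along the initial direction of the third move is
\[
k'=k+\cos\omega-\cos(2\phi-\omega).
\]
If that move is not curved, it contributes $\kappa_3(w^2+k^2-k'^2)$, by~\eqref{eq:flat}. If it is curved, then $T'=T$, $\omega=\phi$ and $k'=k$. In that case $\zeta$ is orthogonal to the midpoint of the middle arc, so the half-turn of Observation~\ref{obs:halfturn} reverses $\zeta$. Hence $\zeta$ is orthogonal to the first contact point of the third move, and has component $\pm w$ normal to its plane. The contribution is $\kappa_3w^2$, so the same expression applies. Altogether,
\[
H(\zeta)-\kappa w^2=\frac{\sin^2\omega}{T}+\frac{\sin^2(2\phi-\omega)}{T'}-G(k^2-1)-\kappa_3(k'^2-k^2).
\]

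If $T'\ge T$, the right-hand side is at most $2\sin^2\phi/T-G(k^2-1)$. This is negative by Lemma~\ref{lem:G}, because
\[
k^2-1=\frac{\sin\phi}{T}\Bigl(2\cos\phi-T\sin\phi+\frac{\sin\phi}{T}\Bigr)>\frac{\sin\phi}{T}(\cos\phi-T\sin\phi).
\]
If $T'<T$, then $k=1$ and $k'=2-\cos2\phi$, and (Z4) gives $\kappa_3=1/f\ge1/T'$. The right-hand side is then at most
\[
\kappa_3\bigl(\sin^22\phi+1-(2-\cos2\phi)^2\bigr)=-2\kappa_3(1-\cos2\phi)^2<0 .\qedhere
\]
\end{proof}

\subsection{The proof of Lemma~\ref{lem:noncoplanar}}

Suppose that a unit vector $n\in V$ is orthogonal to $z_0$, $u$ and $v$. Call $Y\cdot n$ the \emph{offset} of a point $Y$. Each move lies in the span of its endpoints, and the zigzag is spatial, so some switch point has non-zero offset. Displace every switch point $Y$ by $\varepsilon(Y\cdot n)n$. This linear map fixes $z_0$, $z_1$, $u$ and $v$, so the first derivative of the length vanishes. By~\eqref{eq:gradient} this says that
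\begin{equation}\label{eq:zero}
\sum_{\text{moves }x\to y}Q(x\cdot n,\ y\cdot n)=0 .
\end{equation}

\emph{Three moves.} The two switch points have the same offset, so~\eqref{eq:zero} gives $\kappa=0$. If the first or the last move is curved, Lemma~\ref{lem:key} gives a $\zeta$ with $H(\zeta)<0$, after reversing time if necessary. If neither is curved, let $\zeta$ be the unit normal $\nu$ of the middle move. By~\eqref{eq:flat} and (Z3),
\[
H(\nu)=\kappa-(\kappa_1+\kappa_3)(\nu\cdot\lambda)^2<0,
\]
since $\kappa_1,\kappa_3>0$ and $|\nu\cdot\lambda|=2\rho sc$. Either way the zigzag can be shortened.

\emph{Four moves.} The offsets of the switch points have the form $y_2$, $y_2+y_3$, $y_3$, with $(y_2,y_3)\ne(0,0)$. Let $\kappa^{(2)}$ and $\kappa^{(3)}$ be the values of $\kappa$ for the triples centred on moves $2$ and $3$. For $i=2,3$, let $-\tau_i$ be the row sum of the matrix $Q$ of move $i$ that corresponds to the central switch point. By Lemma~\ref{lem:G}, $\tau_i>0$. Equation~\eqref{eq:zero} reads
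\[
\kappa^{(2)}y_2^2+\kappa^{(3)}y_3^2-2(\tau_2+\tau_3)y_2y_3=0 .
\]
The central switch point is an apex. Label the robots so that it has the form~\eqref{eq:apex}. Apply Lemma~\ref{lem:key} to moves $2,3,4$, and with time reversed to moves $3,2,1$. We obtain vectors $\zeta_3$ and $\zeta_2$, which translate moves $3$ and $2$, with
\[
\zeta_3\cdot n^-=0,\quad \zeta_3\cdot\nu^+\ge\zeta_3\cdot\nu^-=1,\qquad
\zeta_2\cdot n^+=0,\quad \zeta_2\cdot\nu^-\ge\zeta_2\cdot\nu^+=1 .
\]
Apply the displacements $\varepsilon|y_2|\zeta_2$ and $\varepsilon|y_3|\zeta_3$ together. They interact only in moves $2$ and $3$. The mixed terms that come from the first two summands of~\eqref{eq:curved} are multiples of $(\zeta_2\cdot n^\pm)(\zeta_3\cdot n^\pm)$, and these vanish. The remaining mixed terms total
\[
-2|y_2y_3|\bigl(\tau_2\,\zeta_2\cdot\nu^-+\tau_3\,\zeta_3\cdot\nu^+\bigr)\ \le\ -2(\tau_2+\tau_3)|y_2y_3| .
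\]
The second derivative of the length is therefore strictly less than
\[
\kappa^{(2)}y_2^2+\kappa^{(3)}y_3^2-2(\tau_2+\tau_3)|y_2y_3|\ \le\ 0 .
\]
Again the zigzag can be shortened. This proves Lemma~\ref{lem:noncoplanar} and completes the proof of Theorem~\ref{thm:balls}. \qed

\section{Arbitrary convex robots in space}\label{sec:infinite}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $g(t)=e^{-1/t^2}\sin(1/t)$, with $g(0)=0$, and let $\gamma(t)=(t,t^2/2,g(t))$. Let $\mathbf N$ and $\mathbf B$ be the principal normal and binormal of this smooth curve near $t=0$. Consider a small compact patch $\Sigma$, around the origin, of the surface
\[
(t,y)\mapsto\gamma(t)+y\,\mathbf B(t)+\tfrac12y^2\,\mathbf N(t).
\]
Along $\gamma$ the surface normal is $\mathbf N$, so $\gamma$ is a geodesic of $\Sigma$. At the origin $\mathbf N=(0,1,0)$, the curvature of $\gamma$ is $1$ and its torsion is $0$. So the second fundamental form there is the identity, and $\Sigma$ is strictly convex if it is small enough.

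Let $K$ be the interior of the convex hull of $\Sigma$ and its reflection in the point $(0,1,0)$. Near the origin the tangent planes of $\Sigma$ support $K$, so $\partial K$ coincides there with $\Sigma$. Translate everything so that $K$ is centred at the origin, and take $\bA=\bB=K/2$.

Restrict $\gamma$ to a short interval $[0,t_1]$, and let $z_0,z_1$ be its endpoints. A short geodesic is the unique shortest path on the surface between its endpoints. A shortest path avoiding $K$ cannot leave $\partial K$ and return. So $\gamma$ is the unique shortest path from $z_0$ to $z_1$ that avoids $K$. Put
\[
u=\int_{\{g'>0\}}\gamma',\qquad v=\int_{\{g'\le0\}}\gamma' .
\]
Letting $\bA$ travel exactly where $g'>0$ gives a co-motion of length $\ell(\gamma)$, which is optimal. Every optimal co-motion thus has relative path $\gamma$ and, in the parameter $t$, satisfies $a'=\theta\gamma'$ with $0\le\theta\le1$. The third coordinate of $u$ gives $\int\theta g'=\int\max(g',0)$. Hence $\theta=1$ almost everywhere on $\{g'>0\}$, and $\theta=0$ almost everywhere on $\{g'<0\}$. Since $g'$ changes sign infinitely often, the robots alternate infinitely often.
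\end{proof}

\section{Conclusions}

In the worst case, an optimal co-motion needs exactly three moves and nine pieces for convex robots in the plane. It needs exactly four moves and twelve pieces for balls in dimension three or more. For general convex robots in space no finite number of moves suffices. In addition, balls with coplanar initial and goal centres gain nothing by leaving their plane.

Two questions remain. For balls, Theorem~\ref{thm:balls} reduces the problem to choosing one intermediate position for each robot, but we have no closed formula for the optimal length of a non-coplanar instance. It would also be interesting to know which other shapes in space, ellipsoids for example, admit a uniform bound on the number of moves.

\end{document}
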